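\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,stmaryrd}
\usepackage[left=2.7cm,right=2.7cm,top=2.2cm,bottom=2.2cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Of}{\Omega_f}
\newcommand{\Os}{\Omega_s}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
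\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\En}{\mathsf{E}}
\newcommand{\No}{\mathsf{N}}
\newcommand{\So}{\mathsf{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\tz}{\tilde z}
\newcommand{\nP}{\nabla_{\!\Phi}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks[4]

\begin{document}

\title[Plaque growth with a purely elastic wall]{Plaque growth with a purely elastic vessel wall: well-posedness and the quasi-static limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 35R35; Secondary: 35B25, 35Q30, 74F10, 74L15}
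\keywords{Fluid-structure interaction, growth, nonlinear elastodynamics, quasi-static limit, Nash--Moser theorem}

\begin{abstract}
We study a free-boundary fluid-structure interaction problem for plaque growth that goes back to Yang, J\"ager, Neuss-Radu and Richter. Abels and Liu solved it for short times, after either adding viscosity to the vessel wall or removing its inertia. Here the wall is incompressible and hyperelastic, with inertia and without damping, and the vessel is smooth and periodic. We prove local well-posedness for smooth data of any size. Our main result concerns times of order $1/\eps$, where $\eps$ is the rate of growth. Solutions exist on this time scale and have a complete asymptotic expansion in $\eps$. The leading term solves a quasi-static problem, which couples steady Navier--Stokes flow, elastostatics and growth. The expansion holds as long as the quasi-static states are spectrally stable, with no smallness assumption on the flow, the deformation or the accumulated growth. The proof rests on a tame estimate that is uniform in $\eps$ and requires no spectral gap.
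\end{abstract}

\maketitle

\section{Introduction}

A plaque forms when monocytes pass from the blood into the vessel wall, turn into macrophages and foam cells, and make the wall grow. We consider the model of this process due to Yang--J\"ager--Neuss-Radu--Richter \cite{Yang}, following the formulation of Abels--Liu \cite{AL1,AL2} but without their viscoelastic stress.

Let $\Omega$ be a bounded smooth domain in $\R^2\times(\R/\ell\mathbb Z)$, for instance a periodic tube. Let $\Of\Subset\Omega$ be a smooth domain such that $\Os:=\Omega\setminus\overline{\Of}$ is connected, and put $\Sigma:=\partial\Of$, $S:=\partial\Omega$. At time $t$ these sets occupy positions $\Of^t,\Os^t,\Sigma^t,S^t$. The unit normal $\bn$ points out of the fluid on the interface and out of the wall on the outer boundary. The mechanics acts within seconds and the growth within months, and $\eps\in(0,1]$ denotes the ratio of these time scales.

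The blood obeys the Navier--Stokes equations
\begin{equation}\label{fluid}
\rho_f(\partial_t+v\cdot\nabla)v=\Div\mathbb T_f+b(\eps t),\qquad \Div v=0\qquad\text{in }\Of^t,
\end{equation}
where $\mathbb T_f=-p\,\mathbb I+2\nu\sym\nabla v$. The smooth function $b:\R\to\R^3$ is the mean pressure drop per unit length that drives the flow.

In the wall, let $w$ be the displacement and $F=\mathbb I+\nabla w$ the deformation gradient. Growth is isotropic, so that $F=gF_e$ with a scalar growth factor $g$, and
\begin{equation}\label{solid}
\rho_s(\partial_t+v\cdot\nabla)v=\Div\mathbb T_s,\qquad \det F_e=1\qquad\text{in }\Os^t,
\end{equation}
where $\mathbb T_s=-p\,\mathbb I+W'(F_e)F_e^\top$. The stored energy $W$ is a smooth function on the matrices of positive determinant. The neo-Hookean material of \cite{Yang,AL1,AL2} has $W(F)=\frac\mu2|F|^2$, $\mu>0$. The coupling conditions are
\begin{equation}\label{coupling}
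\llbracket v\rrbracket=0,\quad \llbracket\mathbb T\rrbracket\bn=0\quad\text{on }\Sigma^t,\qquad
\mathbb T_s(\cof F)\bn=-kw\quad\text{on }S,
\end{equation}
where $\llbracket\cdot\rrbracket$ is the jump and $k\ge0$ describes the support by the surrounding tissue.

The concentrations $c_f$ of monocytes and $c_s$ of macrophages satisfy
\begin{equation}\label{cells}
\begin{alignedat}{2}
\partial_tc_f+\Div(c_fv)-d_f\Delta c_f&=\alpha(\bar c-c_f)&\quad&\text{in }\Of^t,\\
\partial_tc_s+\Div(c_sv)-\eps d_s\Delta c_s&=-\eps\beta c_s&&\text{in }\Os^t,\\
-d_f\partial_{\bn}c_f=-\eps d_s\partial_{\bn}c_s&=\eps\zeta(c_f-c_s)&&\text{on }\Sigma^t,
\end{alignedat}
\end{equation}
and $\partial_{\bn}c_s=0$ on $S^t$. The permeability $\zeta=\zeta(\eps t,X)\ge0$ is a given smooth function on $\R\times\Sigma$. Finally, at each material point of the wall,
\begin{equation}\label{growth}
\partial_tg=\eps\kappa c_sg.
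\end{equation}
The constants $\rho_f,\rho_s,\nu,d_f,d_s,\beta,\kappa$ are positive, and $\alpha,\bar c\ge0$. The concentration $c_s^*$ of foam cells is found afterwards by integrating $\partial_t(g^3c_s^*)=\eps\beta g^3c_s$.

\begin{remark}
Take $\eps=1$, $k=\alpha=0$, $b=0$, a constant $\zeta$, and $\Omega$ inside one period. Then \eqref{fluid}--\eqref{growth} is the problem of \cite{AL1} with zero wall viscosity. In a periodic tube, $b$ and $\alpha(\bar c-c_f)$ take the place of inflow and outflow conditions. We do not treat the contact lines of \cite{AL2}, a permeability that depends on the shear stress, or a forcing that pulsates on the fast time scale.
\end{remark}

\subsection{Literature}
The closest works are those of Abels and Liu. They proved short-time existence with a Kelvin--Voigt wall, in a smooth domain \cite{AL1} and in a cylinder with right contact angles \cite{AL2}, and with a wall without inertia \cite{AL3}. These changes make the wall equation parabolic or elliptic, so that maximal regularity applies. For local well-posedness of stress-driven growth without a fluid, see Abels--Blawid--Dolzmann \cite{ABD}.

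Without growth, Coutand--Shkoller proved local well-posedness for an undamped elastic body in a viscous fluid \cite{CS1,CS2}. The second paper covers quasilinear and incompressible solids. The long-time results that we know for a thick solid with a moving interface concern small perturbations of equilibria. Most of them use damping in the solid or on the interface, see Qin--Yao \cite{QY}, Kukavica--O\.za\'nski \cite{KO} and Ingimarson--Kukavica \cite{IK}. Coutand \cite{Coutand} treats the undamped linear wave equation. Already for the linear heat-wave system, the dissipation in the fluid does not give uniform decay, see Zhang--Zuazua \cite{ZZ}.

Long-term simulations of plaque growth rely on the separation of time scales. A common method is to solve a steady fluid-structure problem at each step of the growth, possibly with corrections for pulsation, see Frei--Richter--Wick \cite{FRW}. Frei--Richter \cite{FR} proved error estimates for a model system of ordinary differential equations, and Sonner \cite{Sonner} analysed two simplified submodels. We know of no earlier justification of such a reduction for the coupled problem with an elastic wall.

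\subsection{Main features}
Theorem \ref{thm:local} gives local well-posedness for the hyperbolic wall. Our main result is Theorem \ref{thm:main}. It gives solutions for $0\le t\le T/\eps$, which is the time needed for growth of order one, and it justifies the quasi-static model to all orders. Here $T$ need not be small. It is limited only by the requirement that the quasi-static evolution remain smooth, nondegenerate and spectrally stable. For a healthy neo-Hookean vessel that starts from rest, Corollary \ref{cor} verifies these requirements up to some $T>0$ when the two densities are equal. We make no claim beyond a loss of stability.

This is a result of the same type as Tikhonov's theorem for ordinary differential equations. The usual proof of that theorem needs exponential decay of the fast variables, which cannot be expected here, since elastic waves can travel around the wall without meeting the fluid. A plain energy estimate also fails. The flow supplies energy to perturbations at a rate of order one, so Gronwall's inequality loses a factor $e^{C/\eps}$.

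We therefore split perturbations according to their frequency in time. At bounded frequencies we freeze the coefficients and use spectral stability. At high frequencies we show that viscosity absorbs the energy supplied by the flow, however strong the flow is. This depends on two cancellations (Lemma \ref{lem:steady}): the Reynolds stress does no work on potential flows, and translations of the lumen, which viscosity does not damp, receive no energy. The resulting estimate loses derivatives but no power of $\eps$. Hence the Nash--Moser theorem applies with $\eps$ as a parameter, including at $\eps=0$.

Several ingredients are borrowed. Exponential weights in time are used as in Kreiss \cite{Kreiss}, and the search for solutions with bounded slow derivatives follows Browning--Kreiss \cite{BK}. The constraint is fixed by a Piola transform as in Inoue--Wakimoto \cite{IW}, and the cancellations are seen in a variant of Alinhac's good unknown \cite{Alinhac}. Texier--Zumbrun \cite{TZ} apply Nash--Moser iteration to singular perturbations in which powers of $\eps$ are lost.

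\subsection{Outline}
Section \ref{sec:prelim} reformulates the system and states the results. Section \ref{sec:model} treats the linear mechanical problem and the linear cell problem separately. Section \ref{sec:linear} couples them and proves the tame estimate. The nonlinear results are proved in Section \ref{sec:nonlinear}. The appendices contain the stability of the rest state and two auxiliary lemmas.

\section{Preliminaries}\label{sec:prelim}

\subsection{Function spaces}
We use the slow time $\tau=\eps t$ and write
\[
\partial:=\partial_\tau,\qquad D:=\eps\partial .
\]
A function on $\Omega$ is called smooth if it is smooth on $\overline{\Of}$ and on $\overline{\Os}$, and $C^n$ norms are understood in the same way. We write $H^{1*}$ for the dual of $H^1$. The operator $\cH:H^1(\Os)\to H^1(\Omega)$ extends a function harmonically to $\Of$. By $\cB$ we denote a bounded right inverse of the divergence, from the mean-free functions in $L^2(\Of)$ to $H^1_0(\Of)^3$, see \cite{Galdi}. Elements of $H_0^1(\Of)$ are extended by zero.

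For a Hilbert space $Y$ and $\gamma\ge1$, the space $L^2_\gamma(Y)$ carries the norm $(\int_\R e^{-2\gamma\tau}\norm{f(\tau)}_Y^2\,d\tau)^{1/2}$. The space $H^j_\gamma(Y)$, $j\le\infty$, consists of the $f$ with $\partial^if\in L^2_\gamma(Y)$ for $i\le j$. The \emph{spectrum} of $f$ is the support of the Fourier transform of $e^{-\gamma\tau}f$. In the Fourier variable $\sigma$, the operator $\partial$ is multiplication by $\gamma+i\sigma$. Hence, in $L^2_\gamma$,
\begin{equation}\label{weight}
\gamma\norm f\le\norm{\partial f},\qquad |\langle f,\partial\tilde f\rangle|\le\norm{\partial f}\,\norm{\tilde f}.
\end{equation}

For functions on $I\times\Of$, $I\times\Os$, $I\times\Sigma$ or $I\times S$, with $I$ a compact interval, let $|\cdot|_n$ be the norm of $H^n(I;L^2)\cap L^2(I;H^{n/6})$. Thus a time derivative has \emph{weight} $1$ and a space derivative has weight $6$. These norms satisfy the usual interpolation inequalities. Up to a fixed shift of $n$, they are equivalent to the maximum of the derivatives of weight at most $n$. It follows that traces, $\cH$ and nonlinear differential operators are smooth tame maps in the sense of Hamilton \cite{Hamilton}. Smooth functions on $[\tau_0,T]$ that are \emph{flat} at $\tau_0$, that is, vanish there to infinite order, form a tame Fr\'echet space for this grading. Indeed, the proof in \cite[II.1.3]{Hamilton} reduces to the Fourier transform by charts and extension operators, and each of these acts on $\tau$ alone or on $X$ alone.

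We use the Nash--Moser theorem in the following form \cite[Theorems II.3.1.1 and III.1.1.1]{Hamilton}.

\begin{theorem}\label{thm:NM}
Let $P$ be a smooth tame map from an open subset of a tame Fr\'echet space into a tame Fr\'echet space. Assume that $P'(V)$ is bijective for all $V$, and that $(V,f)\mapsto P'(V)^{-1}f$ is continuous and tame. Then $P$ is locally invertible, and its local inverses are smooth tame maps.
\end{theorem}

\subsection{Reformulation in the reference configuration}
Extend $w$ smoothly to $\overline{\Of}$, in such a way that $\Phi:=\mathrm{id}+w$ parametrizes the lumen. Set
\[
F=\nabla\Phi,\qquad J=\det F,\qquad a=\cof F=JF^{-\top},\qquad \nP\vp=(\nabla\vp)F^{-1},
\]
where $(\nabla\vp)_{ij}=\partial_j\vp_i$. Then $a:\nabla\vp=\Div(a^\top\vp)$ in each phase, and $a\bn$ is continuous across $\Sigma$. All fields are pulled back by $\Phi$. A \emph{configuration} is a smooth tuple
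\[
U=(w,r,p,c_f,c_s,g)
\]
in which $w$ and $r$ are continuous across $\Sigma$ and $r=0$ in $\Os$. Its velocity is $v:=Dw+r$. Put $\varrho=\rho_fJ$ in $\Of$ and $\varrho=\rho_sg^3$ in $\Os$.

The system \eqref{fluid}--\eqref{growth} becomes $\sN_\eps(U)=0$. The five components of $\sN_\eps(U)$ are as follows, with test functions $\vp\in H^1(\Omega)^3$ and $\chi\in H^1(\Of)$ or $H^1(\Os)$:
\begin{align*}
\langle\sN^1,\vp\rangle&=\int_\Omega\big(\varrho Dv\cdot\vp-p\,a:\nabla\vp\big)+\int_{\Os}g^2W'(F/g):\nabla\vp+k\int_Sw\cdot\vp\\
&\quad+\int_{\Of}J\big((\rho_f(\nP v)r-b)\cdot\vp+2\nu\sym\nP v:\sym\nP\vp\big),\\
\sN^2&=J-g^3\ \text{ in }\Os,\qquad \sN^2=a:\nabla v+\int_{\Of}J-m_0\ \text{ in }\Of,\\
\langle\sN^3,\chi\rangle&=\int_{\Of}J\big((Dc_f+r\cdot\nP c_f+\alpha(c_f-\bar c))\chi+d_f\nP c_f\cdot\nP\chi\big)\\
&\quad+\eps\int_\Sigma\zeta|a\bn|(c_f-c_s)\chi,\\
\langle\sN^4,\chi\rangle&=\int_{\Os}g^3\big((\partial c_s+3\kappa c_s^2+\beta c_s)\chi+d_s\nP c_s\cdot\nP\chi\big)-\int_\Sigma\zeta|a\bn|(c_f-c_s)\chi,\\
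\sN^5&=\partial g-\kappa c_sg.
\end{align*}
After integration by parts, we identify these functionals with their smooth densities on $\Of$, $\Os$, $\Sigma$ and $S$.

The constant $m_0$ is the initial volume of the lumen. Integrating $\sN^2=0$ over $\Of$ gives $(D+|\Of|)(\int_{\Of}J-m_0)=0$. So $\sN^2=0$ in $\Of$ is equivalent to $a:\nabla v=0$ together with conservation of volume. This way of writing the constraint, in the spirit of \cite{Baumgarte}, keeps the volume condition when $\eps=0$.

The equation $\sN_0(U)=0$ is the \emph{quasi-static problem}. At each $\tau$, the fluid solves the steady Navier--Stokes equations with the no-slip condition in a lumen of volume $m_0$, and the wall is in equilibrium with the fluid traction. Only $c_s$ and $g$ obey evolution equations.

The second variation of the elastic energy is the symmetric form
\[
\fa(\psi,\vp)=\int_{\Os}\big(gW''(F/g)-p\det{}''(F)\big)[\nabla\psi,\nabla\vp]+k\int_S\psi\cdot\vp .
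\]
We call $U$ \emph{admissible} if, at each time, $\Phi$ is injective on $\overline\Omega$, $J>0$, $g>0$, and for some $M$ and all $\vp\in H^1(\Os)^3$
\begin{equation}\label{garding}
M^{-1}\norm\vp_{H^1(\Os)}^2\le\fa(\vp,\vp)+M\big(\norm\vp_{L^2(\Os)}^2+\norm{a:\nabla\vp}_{L^2(\Os)}^2+\norm\vp_{H^{1/2}(\Sigma)}^2\big).
\end{equation}
This G\r{a}rding inequality expresses the hyperbolicity of the wall equation. Admissibility is preserved by perturbations that are small in $C^1$.

Initial data $(w,v,c_f,c_s,g)|_{\tau=0}$ are \emph{compatible} if they are taken by a configuration $\bar U$ for which $\sN_\eps(\bar U)$ is flat at $0$. By Borel's lemma, this means that the system has a formal power series solution with these data. It is the usual compatibility condition of all orders, and it is necessary for a smooth solution.

\begin{theorem}\label{thm:local}
Let $\eps>0$. Given smooth compatible initial data with $\bar U(0)$ admissible, there are $T>0$ and an admissible smooth solution of $\sN_\eps(U)=0$ on $[0,T]$ with these data. On any time interval, two admissible smooth solutions with the same data differ only by the parametrization of the lumen.
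\end{theorem}

\begin{remark}\label{rem:neo}
For a neo-Hookean wall with $w=0$ and $g=1$ initially, as in \cite{AL1,AL2}, admissibility is automatic. Indeed, $p=\mu$ on $S$ by \eqref{coupling}, and the integrand of $\fa(\vp,\vp)$ in $\Os$ is
\[
2\mu|\sym\nabla\vp|^2-\mu(\Div\vp)^2-(p-\mu)\Div\big(\vp\Div\vp-(\nabla\vp)\vp\big).
\]
Integrate the last term by parts. The boundary term on $\Sigma$ contains only tangential derivatives, so \eqref{garding} follows from Korn's inequality.
\end{remark}

A \emph{steady state} is an admissible time-independent pair $(U,b)$ with $\sN^1=0$ and $\sN^2=0$. Every time slice of an admissible quasi-static solution is a steady state. Linearize $(\sN^1,\sN^2)$ at a steady state with respect to $(w,r,p)$, and replace $D$ by $\lambda\in\mathbb C$. This gives an operator
\begin{multline*}
\cM(\lambda):\{(\psi,y,q)\in H^1(\Omega)^3\times H_0^1(\Of)^3\times L^2(\Omega):\Delta\psi=0\text{ in }\Of\}\\
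\longrightarrow H^{1*}(\Omega)^3\times L^2(\Omega),
\end{multline*}
which governs the perturbations proportional to $e^{\lambda t}$ when the growth is frozen. The state is \emph{$\Lambda$-stable} if $\cM(\lambda)$ is bijective whenever $\operatorname{Re}\lambda\ge0$ and $|\lambda|\le\Lambda$. It is \emph{stable} if this holds for every $\Lambda$. No bound on $\cM(\lambda)^{-1}$ as $|\lambda|\to\infty$ is required.

\begin{theorem}\label{thm:main}
Let $\alpha>0$, and let $U^0$ be an admissible smooth solution of the quasi-static problem on a compact interval $I$. There is $\Lambda_*<\infty$ with the following property. Let $[0,T]$ lie in the interior of $I$, and assume that $(U^0(\tau),b(\tau))$ is stable, or only $\Lambda_*$-stable, for all $\tau\in[0,T]$.

Then for all small $\eps>0$ there is an admissible smooth solution $U^\eps$ of $\sN_\eps(U^\eps)=0$ on $[0,T]$, that is, for $0\le t\le T/\eps$. There are smooth $U^1,U^2,\dots$, independent of $\eps$, such that for all $n,N\in\mathbb N$
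\begin{equation}\label{expansion}
\Big\lVert U^\eps-\sum_{i=0}^{N}\eps^iU^i\Big\rVert_{C^n([0,T]\times\overline\Omega)}\le C_{n,N}\,\eps^{N+1}.
\end{equation}
If, for $\tau\le0$, $U^0$ and $b$ are independent of $\tau$ and $\zeta=0$, then $U^\eps$ is the solution with the $\eps$-independent initial state $U^0(0)$.
\end{theorem}

The last case describes a vessel whose inner lining is damaged from time $0$ on. We call a steady state \emph{healthy} if $g=1$, $c_s=0$ and $c_f=\bar c$.

\begin{corollary}\label{cor}
Let $\alpha>0$, and assume that $b$ is constant and $\zeta=0$ for $\tau\le0$. Let $(U^h,b(0))$ be a stable healthy state. There are $T>0$ and a quasi-static solution $U^0$ such that, for all small $\eps$, the solution starting from $U^h$ exists for $0\le t\le T/\eps$ and satisfies \eqref{expansion}. If $W$ is neo-Hookean, $\rho_f=\rho_s$, $k>0$ and $b(0)=0$, this applies to the undeformed vessel at rest, whatever its shape.
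\end{corollary}

\subsection{Linearization}\label{sec:linearization}
We denote a variation of $U$ by
\[
V=(\psi,y,q,\theta_f,\theta_s,\eta),\qquad u:=D\psi+y,
\]
so that $u$ is the variation of $v$. Let $a_r:=\cof'(F)[\nabla r]$. The Piola identity gives $a_r:\nabla\psi=\Div(a_r^\top\psi)$. Moreover $a_r\bn=0$ on $\Sigma$, because $r$ vanishes there. Since $a:\nabla v=DJ+a:\nabla r$, the second component of $\sN_\eps'(U)V=f$ reads
\begin{equation}\label{constraint}
\begin{alignedat}{2}
\Div(a^\top\psi)-3g^2\eta&=f_2&\quad&\text{in }\Os,\\
\Div\big(D(a^\top\psi)+a^\top y+a_r^\top\psi\big)+\int_{\Of}\Div(a^\top\psi)&=f_2&&\text{in }\Of.
\end{alignedat}
\end{equation}
Fix an interval $[\tau_0,T]$. Let $\bbE$ be the space of configurations $V$ on this interval that are flat at $\tau_0$ and satisfy $\Delta\psi=0$ in $\Of$. Let $\bbF$ be the space of smooth right-hand sides that are flat at $\tau_0$. Both are tame spaces: $\bbE$ is the range of the tame projection that replaces $\psi$ by $\cH(\psi|_{\Os})$ and subtracts from $y|_{\Of}$ the harmonic function with the same trace.

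We make the following standing assumptions for the linear theory. The configuration $U$ is defined for $\tau\in\R$ and need not be a solution. The functions $U,b,\zeta$ do not depend on $\tau$ on either side of a fixed compact interval containing $[\tau_0,T]$. With norms taken on that interval, put
\[
K_n:=1+|U|_{n+d}.
\]
Here $d$ is an absolute integer, which we enlarge finitely many times. The number $M$ bounds $K_0$, $1/J$, $1/g$ and the $C^d$ norms of $b$ and $\zeta$, and \eqref{garding} holds with this $M$ at all times. By interpolation, derivatives of weight at most $n+6$ of the coefficients of $\sN_\eps'(U)$ are bounded in $C^2$ by $C_nK_n$, and $K_iK_j\le C_{i,j}K_{i+j}$.

Let $\cK$ be a set of steady states that is compact in $C^\infty$. Distances to $\cK$ are measured in $C^2$. We consider three cases.
\begin{itemize}
\item[(A)] $\eps>0$ is fixed, and constants may depend on it.
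\item[(B)] $\alpha>0$ and $0<\eps\le\eps_0$. The states in $\cK$ are $\Lambda_*$-stable, and each $(U(\tau),b(\tau))$ lies within $M\eps$ of $\cK$.
\item[(C)] $\alpha>0$ and $\eps=0$. The states in $\cK$ are $0$-stable, and each $(U(\tau),b(\tau))$ lies within $\delta_0$ of $\cK$.
\end{itemize}

\begin{theorem}\label{thm:linear}
For every compact set of steady states there is $\Lambda_*$ such that the following holds for each compact subset $\cK$ and each $M$, with suitable $\eps_0,\delta_0>0$. In each of the cases \textup{(A)--(C)}, the operator $\sN_\eps'(U):\bbE\to\bbF$ is bijective, and the solution of $\sN_\eps'(U)V=f$ satisfies
\begin{equation}\label{tame}
|V|_n\le C_n\big(|f|_{n+d}+K_n|f|_d\big)\qquad\text{for all }n.
\end{equation}
The constant depends on $U$ only through $M$, and in case \textup{(B)} it does not depend on $\eps$. If $f=0$ on $[\tau_0,\tau_1]$, then $V=0$ on $[\tau_0,\tau_1]$.
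\end{theorem}

Sections \ref{sec:model} and \ref{sec:linear} contain the proof. Constants in $\lesssim$ may depend on $M$, $\cK$, the given data and the number of derivatives. They do not depend on $\gamma$ unless we say so, nor on $\eps$ in case (B). The same holds for the thresholds $\gamma_0\le\gamma_1\le\cdots$ below.

\section{Model problems}\label{sec:model}

\subsection{Elimination of the pressure}
We first study the linearization of $(\sN^1,\sN^2)$ with $\eta=0$, $f_2=0$ and $\Delta\psi=0$ in $\Of$. Let $\cZ=\cZ_s\times\cZ_f$, where
\begin{align*}
\cZ_s&=\Big\{\xi\in H^1(\Os)^3:\Div\xi=0,\ \int_\Sigma\xi\cdot\bn=0\Big\},\\
\cZ_f&=\{\omega\in H^1_0(\Of)^3:\Div\omega=0\}.
\end{align*}
Define time-dependent operators by
\[
\Psi\xi=\cH(a^{-\top}\xi),\qquad \Theta(\xi,\omega)=\Psi\xi+a^{-\top}\big(\omega-\cB\Div(a^\top\Psi\xi)\big).
\]
The first formula makes sense for all $\xi\in H^1(\Os)^3$. The operator $\Theta$ is an isomorphism from $\cZ$ onto $\{\vp\in H^1(\Omega)^3:a:\nabla\vp=0\}$. For $z=(z_s,z_f)\in\cZ$ we have
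\[
|z|_f:=\norm{z_s}_{H^{1/2}(\Sigma)}+\norm{z_f}_{H^1}\simeq\norm{\Theta z}_{H^1(\Of)}.
\]
Fix a smooth divergence-free field $\xi_1$ on $\overline{\Os}$ with flux $1$ through $\Sigma$, and let $R$ be the operator of Lemma \ref{lem:R}. The map $\vp\mapsto a:\nabla\vp$ from $H^1(\Omega)^3$ to $L^2(\Omega)$ has the right inverse
\begin{equation}\label{rightinverse}
h\mapsto\psi+a^{-\top}\cB\big(h-\Div(a^\top\psi)\big),\qquad \psi=\Psi\Big(Rh+\xi_1\int_{\Of}h\Big).
\end{equation}
Hence it suffices to test the momentum equation with $\vp=\Theta\tz$, $\tz\in\cZ$. This removes $q$, which is recovered uniquely by testing with \eqref{rightinverse}.

Integrating \eqref{constraint} over $\Of$ shows that $D+|\Of|$ annihilates the flux of $a^\top\psi$ through $\Sigma$. For functions in $H^\infty_\gamma$, this flux therefore vanishes. Thus the solutions of the homogeneous constraint are exactly
\begin{equation}\label{param}
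\psi=\Psi\xi,\qquad y=a^{-\top}\big(\omega-\cB\Div(D(a^\top\psi)+a_r^\top\psi)\big),\qquad x=(\xi,\omega)\in H_\gamma^\infty(\cZ).
\end{equation}
We always write $z:=(D\xi,\omega)$. Then $u=\Theta z+\Upsilon\xi$, where
\[
\Upsilon\xi=(D\Psi)\xi-a^{-\top}\cB\Div\big((D(a^\top\Psi))\xi+a_r^\top\Psi\xi\big).
\]
In $\Of$, both $\Psi\xi$ and $\Upsilon\xi$ depend only on $\xi|_\Sigma$. In $\Os$ we have $\Upsilon=O(\eps)$.

The inertial terms of the fluid linearize to $\varrho(Du+(\nP u)r+(\nP v)y)$ plus terms linear in $\nabla\psi$. Inserting \eqref{param} in the linearized momentum equation, we obtain the operator
\begin{equation}\label{P}
\langle\cP x,\tz\rangle=\fm(Dz,\tz)+\fa(\Psi\xi,\Psi\tz_s)+\fd(z,\tz)+\fq(z,\tz)+\fr(\xi,\tz)+\eps\fs(\xi,z_s;\tz_s),
\end{equation}
where
\begin{align*}
\fm(z,\tz)&=\int_\Omega\varrho\,\Theta z\cdot\Theta\tz,\qquad \fd(z,\tz)=2\nu\int_{\Of}J\sym\nP\Theta z:\sym\nP\Theta\tz,\\
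\fq(z,\tz)&=\int_{\Of}\varrho\,\big((D\Theta)z+\Upsilon z_s+(\nP\Theta z)r+(\nP v)(\Theta z-\Psi z_s)\big)\cdot\Theta\tz .
\end{align*}
The form $\fr$ collects the other integrals over $\Of$. They contain $\xi$ but not $z$. The form $\eps\fs$ comes from $D^2(a^{-\top}\xi)-a^{-\top}D^2\xi$ in $\Os$. We have
\begin{equation}\label{bounds}
\begin{gathered}
|\fq(z,\tz)|\lesssim|z|_f\norm{\Theta\tz}_{L^2(\Of)},\qquad |\fr(\xi,\tz)|\lesssim\norm\xi_{H^{1/2}(\Sigma)}|\tz|_f,\\
|\fs(\xi,z_s;\tz_s)|\lesssim(\norm\xi_{L^2}+\norm{z_s}_{L^2})\norm{\tz_s}_{L^2}.
\end{gathered}
\end{equation}
Thus $\cP$ is a quadratic polynomial in $D$, whose coefficients are bounded operators $\cZ\to\cZ^*$ depending smoothly on $\tau$.

\subsection{The problem at a steady state}
At a steady state, replace $D$ by $\lambda$ in \eqref{P} and call the result $\cP_0(\lambda)$. For $\operatorname{Re}\lambda\ge0$, the operator $\cM(\lambda)$ is bijective if and only if $\cP_0(\lambda):\cZ\to\cZ^*$ is. This follows from the reduction above and from the lifting \eqref{lift} below, with $D$ replaced by $\lambda$.

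Let $\cC$ be the space of constant vector fields that are gradients of single-valued functions on $\Of$. Since $w$ is single-valued, the same space is obtained on $\Phi(\Of)$. Define
\[
[\vp]:=\inf_{\be\in\cC}\norm{\vp-\be}_{H^1(\Of)},\qquad \Gamma z:=\fm(z,(0,\cdot))\in\cZ_f^*.
\]
By the Helmholtz decomposition, $\Gamma z=0$ exactly when $\Theta z$, viewed on $\Phi(\Of)$, is a gradient. The forms $\fd,\fq$ and the operator $\Gamma$ depend on $z$ only through $\Theta z|_{\Of}$.

\begin{lemma}\label{lem:steady}
Let $\cK$ be a compact set of steady states, stable or not. There are $c_\cK,C_\cK>0$ such that at every state in $\cK$
\begin{gather}
|\fd(z,\tz)|+|\fq(z,\tz)|\le C_\cK[\Theta z][\Theta\tz],\qquad |\fr(\xi,\tz)|\le C_\cK[\Psi\xi][\Theta\tz],\label{transl}\\
(\fd+\fq)(z,z)\ge c_\cK[\Theta z]^2-C_\cK\norm{\Gamma z}^2.\label{coercive}
\end{gather}
\end{lemma}

\begin{proof}
We use Eulerian coordinates on $O=\Phi(\Of)$ where convenient. There $v=r$ is divergence-free and vanishes on $\partial O$. From
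\[
\cof'(F)[\nabla r]=(\tr\nP r)\,a-(\nP r)^\top a
\]
we get $a_r^\top=-a^\top\nP v$. Therefore
\[
L\xi:=\Upsilon\xi-(\nP v)\Psi\xi=a^{-\top}\big(a_r^\top\Psi\xi-\cB\Div(a_r^\top\Psi\xi)\big)
\]
is divergence-free on $O$ with zero normal trace. In particular it is orthogonal to gradients. With $\vp=\Theta z$ and $\tilde\vp=\Theta\tz$, which are divergence-free on $O$,
\begin{equation}\label{q}
\fq(z,\tz)=\rho_f\int_O\big(Lz_s+(v\cdot\nabla)\vp+(\vp\cdot\nabla)v\big)\cdot\tilde\vp .
\end{equation}

\textbf{Translations.} Each $\be\in\cC$ has the form $\be=\Psi(a^\top\be)=\Theta(a^\top\be,0)$. To prove \eqref{transl}, it suffices to show that the three forms vanish when either argument represents $\be$. This is clear for $\fd$.

For the first argument of $\fq$ and $\fr$, note that $\Div(a_r^\top\be)=0$. Hence $\Upsilon(a^\top\be)=0$, and $\fq$ vanishes by its definition. The form $\fr(\xi,\cdot)$ is the variation of the steady fluid terms of $\sN^1$ when $(w,r)$ varies in the direction $(\Psi\xi,\Upsilon\xi)$. These terms depend on $w$ only through $\nabla w$, so $\fr$ vanishes too.

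Now let $\tilde\vp=\be$. The first term of \eqref{q} vanishes because $\be$ is a gradient, and the other two vanish after integration by parts. In $\fr$, the stress terms vanish because $\nabla\be=0$. The force term is $-b\cdot\be\int_{\Of}\Div(a^\top\Psi\xi)=0$. The convective term of $\sN^1$ equals $-\rho_f\int_{\Of}(r\cdot\be)\Div(a^\top r)$. Its variation is zero, because both $\Div(a^\top r)$ and its variation $\Div(a^\top\Upsilon\xi+a_r^\top\Psi\xi)$ vanish.

\textbf{Potential flows.} Suppose that $\Gamma z=0$, so that $\vp$ is a gradient. Then $(\vp\cdot\nabla)\vp=\frac12\nabla|\vp|^2$, and
\[
\int_O(\vp\cdot\nabla)v\cdot\vp=-\int_Ov\cdot(\vp\cdot\nabla)\vp=-\frac12\int_Ov\cdot\nabla|\vp|^2=0.
\]
The other two terms of \eqref{q} also vanish for $\tilde\vp=\vp$. Thus $\fq(z,z)=0$.

\textbf{Compactness.} If \eqref{coercive} fails, there are states in $\cK$ and $z_n$ such that $\vp_n=\Theta z_n|_{\Of}$ satisfies
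\[
[\vp_n]=1,\qquad (\fd+\fq)(z_n,z_n)+n\norm{\Gamma z_n}^2\le1/n.
\]
These quantities do not change if an element of $\cC$ is added to $\vp_n$. We may therefore assume that the states converge, and that $\vp_n\to\vp$ weakly in $H^1(\Of)$ and strongly in $L^2(\Of)$. By \eqref{transl}, $\Gamma z_n\to0$, so $\vp$ is a gradient on the limit domain. The first factor in \eqref{q} converges weakly in $L^2$ and the second strongly. The previous step then gives $\fq(z_n,z_n)\to0$, and hence $\fd(z_n,z_n)\to0$. By Korn's inequality, $\vp_n\to\vp$ strongly in $H^1$, and the symmetric gradient of $\vp$ vanishes. As $\vp$ is also curl-free, $\vp\in\cC$. This contradicts $[\vp]=1$.
\end{proof}

\subsection{High frequencies}
From here to the end of Section \ref{sec:linear}, norms of functions of $\tau$ are taken in $L^2_\gamma$, and pairings of two such functions are integrated against $e^{-2\gamma\tau}d\tau$. For $x\in H^\infty_\gamma(\cZ)$ put
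\[
\En(x)=\norm\xi_{H^1}+\norm{\Theta z}_{L^2(\Omega)},\qquad \No(x)=\norm\xi_{H^1}+\norm{D\xi}_{L^2}+|z|_f.
\]
Then $\No(x)\simeq\En(x)+[\Theta z]$ and $\gamma\No(x)\le\No(\partial x)$.

Let $\chi_0:\R\to[0,1]$ be smooth and even, equal to $1$ on $[-1,1]$ and supported in $(-2,2)$. For $\Lambda\ge\frac12$, let $\Pi_\Lambda$ be the Fourier multiplier $\chi_0(\eps\sigma/\Lambda)$ on $L^2_\gamma$. If $A(\tau)$ is an operator with three bounded derivatives and $\eps\gamma\le2\Lambda$, then
\begin{equation}\label{commutator}
\norm{D^i[A,\Pi_\Lambda]D^jf}\le C_\Lambda\,\eps\norm f\qquad(i\le1,\ j\le2).
\end{equation}
Indeed, after conjugation by $e^{\gamma\tau}$ the commutator has the kernel
\[
(A(\tau)-A(\tau'))\,\eps^{-1}\phi((\tau-\tau')/\eps)
\]
with a Schwartz function $\phi$, and $D$ becomes $\eps\gamma+\eps\partial$. Schur's test gives \eqref{commutator}.

\begin{lemma}\label{lem:high}
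There is $\Lambda\ge1$, depending only on $\cK$ and valid also for its subsets, such that for $\gamma\ge\gamma_0$
\begin{equation}\label{high}
\eps\gamma\,\En(x)^2+[\Theta z]^2\lesssim|\langle\cP x,z\rangle|+(1+\eps\gamma)^{-2}\norm{\cP x}_{\cZ^*}^2 .
\end{equation}
This holds in case \textup{(A)} for all $x$. It holds in case \textup{(B)} if $\eps\gamma\ge\Lambda$, or if the spectrum of $x$ lies in $\{\eps|\sigma|\ge\Lambda\}$. The stability assumption is not used.
\end{lemma}

\begin{proof}
Write $\En=\En(x)$ and $\No=\No(x)$. Take $\tz=z$ in \eqref{P} and integrate the two symmetric terms by parts in time. The derivative $\fm'$ of the form $\fm$ satisfies, at each time,
\begin{equation}\label{mprime}
|\fm'(z,\tz)|\lesssim(\norm{z_s}_{L^2}+|z|_f)\norm{\Theta\tz}_{L^2}+\norm{\Theta z}_{L^2}|\tz|_f .
\end{equation}
The last summand accounts for $\int_{\Of}\varrho\,\Theta z\cdot(\partial\Theta)\tz$, and the first for all other terms. We obtain
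\begin{equation}\label{energy}
\langle\cP x,z\rangle\ge\eps\gamma\big(\fm(z,z)+\fa(\Psi\xi,\Psi\xi)\big)+(\fd+\fq)(z,z)+\fr(\xi,z)-C\eps\En\No .
\end{equation}
We apply \eqref{garding} to $\Psi\xi$, which satisfies $a:\nabla\Psi\xi=0$ in $\Os$.

\textbf{Case (A).} Korn's inequality and \eqref{bounds} give
\[
(\fd+\fq)(z,z)+\fr(\xi,z)\ge c|z|_f^2-C\En^2.
\]
By \eqref{weight}, the lower-order terms in \eqref{garding} contribute at most $C(\eps\gamma)^{-1}\No^2$ to \eqref{energy}. For large $\gamma$ we get \eqref{high}, even without its last term.

\textbf{Case (B).} At each time, the operators and forms differ by $O(\eps)$ from those of a state in $\cK$. Let $c_\cK,C_\cK$ denote constants that depend only on $\cK$. For small $\eps_0$, Lemma \ref{lem:steady} and \eqref{energy} give
\begin{multline}\label{energyB}
c_\cK\big(\eps\gamma\En^2+[\Theta z]^2\big)\le\langle\cP x,z\rangle+C\eps\No^2\\
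+C_\cK\Big(\eps\gamma\norm{\Psi\xi}_{L^2(\Os)}^2+\eps\gamma\norm{\Psi\xi}^2_{H^{1/2}(\Sigma)}+[\Psi\xi]^2+\norm{\Gamma z}^2\Big).
\end{multline}
Put $\Lambda_\gamma=\max(\Lambda,\eps\gamma)$. If $f$ satisfies the frequency assumption made on $x$, and $A$ is as in \eqref{commutator}, then
\begin{equation}\label{poincare}
\norm{Af}\le2\Lambda_\gamma^{-1}\norm{A\,Df}+C\eps\norm f.
\end{equation}
For $\eps\gamma\ge\Lambda$ this follows from \eqref{weight}. Otherwise $\Pi_{\Lambda/2}f=0$, and we write
\[
Af=(1-\Pi_{\Lambda/2})Af+[\Pi_{\Lambda/2},A]f.
\]
The first term has norm at most $2\Lambda^{-1}\norm{D(Af)}$, and \eqref{commutator} applies to the second.

Use \eqref{poincare} with $A=\Psi$. The field $\Psi D\xi$ equals $\Theta z$ in $\Os$, and in $\Of$ it is the harmonic function with the same trace. Hence
\begin{align*}
\norm{\Psi\xi}_{L^2(\Os)}+\norm{\Psi\xi}_{H^{1/2}(\Sigma)}&\le C_\cK\Lambda_\gamma^{-1}(\En+[\Theta z])+C\eps\En,\\
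[\Psi\xi]&\le C_\cK\Lambda_\gamma^{-1}[\Theta z]+C\eps\En .
\end{align*}
Next use \eqref{poincare} with $A=\Gamma$ and $f=z$, measured by $|\cdot|_f$. We compute $\Gamma Dz$ from \eqref{P} with $\tz_s=0$, and apply \eqref{transl}. This gives
\[
\norm{\Gamma z}\le C_\cK\Lambda_\gamma^{-1}\big(\norm{\cP x}_{\cZ^*}+[\Theta z]+[\Psi\xi]\big)+C\eps\No.
\]
Insert these three bounds in \eqref{energyB}, and note that $\eps\gamma\Lambda_\gamma^{-2}\le\Lambda^{-1}$. First choose $\Lambda$ large in terms of $c_\cK$ and $C_\cK$. Then choose $\gamma_0$ large and $\eps_0$ small to absorb $C\eps\No^2\lesssim\eps\En^2+\eps[\Theta z]^2$ and $C\eps^3\gamma\En^2$. This proves \eqref{high}.
\end{proof}

We fix this $\Lambda$ and define $\Lambda_*:=4\Lambda$.

\subsection{Low frequencies}

\begin{lemma}\label{lem:low}
In case \textup{(B)}, let $\eps\gamma\le\Lambda$, and let the spectrum of $x$ lie in $\{\eps|\sigma|\le2\Lambda\}$. Then $\No(x)\lesssim\norm{\cP x}_{\cZ^*}$.
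\end{lemma}

\begin{proof}
Let $\phi\ne0$ be a Schwartz function whose Fourier transform is supported in $[-1,1]$. For $\tau'\in\R$ put $\phi_{\tau'}(\tau)=\phi((\tau-\tau')/\sqrt\eps)$. Let $\cP_0$ belong to a state of $\cK$ within $M\eps$ of $(U(\tau'),b(\tau'))$.

On the spectrum of $\phi_{\tau'}x$, the number $\lambda=\eps(\gamma+i\sigma)$ satisfies $\operatorname{Re}\lambda\ge0$ and $|\lambda|\le\Lambda_*$. By stability and compactness, $\cP_0(\lambda)^{-1}$ is uniformly bounded there. The coefficients of $\cP$ at time $\tau$ differ from those of $\cP_0$ by $O(\eps+|\tau-\tau'|)$, and each $D$ falling on $\phi_{\tau'}$ gives a factor $\sqrt\eps$. By Plancherel's theorem,
\[
\norm{\phi_{\tau'}x}_\cZ\lesssim\norm{\cP_0(D)(\phi_{\tau'}x)}_{\cZ^*}\lesssim\norm{\phi_{\tau'}\cP x}_{\cZ^*}+\sqrt\eps\sum_{i=0}^2\Big\lVert\frac{D^ix}{1+|\tau-\tau'|/\sqrt\eps}\Big\rVert_\cZ .
\]
Square this and integrate over $\tau'$. The spectral assumption gives $\norm{D^ix}_\cZ\lesssim\norm x_\cZ$, so
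\[
\norm x_\cZ\lesssim\norm{\cP x}_{\cZ^*}+\sqrt\eps\norm x_\cZ.
\]
For small $\eps_0$ the last term is absorbed. Finally $\No(x)\lesssim\norm x_\cZ+\norm{Dx}_\cZ\lesssim\norm x_\cZ$.
\end{proof}

\subsection{The mechanical problem}

\begin{proposition}\label{prop:mech}
Assume \textup{(A)}, \textup{(B)} or \textup{(C)}, and let $x\in H^\infty_\gamma(\cZ)$.
\begin{enumerate}
\item Suppose that $\cP x=G_0+\eps G_1+\eps G_2$, where at each time
\[
|\langle G_1,\tz\rangle|\le h_1(\tau)\norm{\Theta\tz}_{L^2},\qquad|\langle G_2,\tz\rangle|\le h_2(\tau)|\tz|_f,
\]
and $G_0\in H^1_\gamma(\cZ^*)$. Put $\So_1=\norm{\partial G_0}_{\cZ^*}+\norm{h_1}$ and $\So_2=\norm{h_2}$. Then for $\gamma\ge\gamma_0$
\begin{equation}\label{mech0}
\gamma^{1/2}\En(x)+\No(x)\lesssim\gamma^{-1/2}\So_1+\So_2.
\end{equation}
\item Suppose that $\cP x=G_0+\eps G_1$, where $G_0\in H^{j+1}_\gamma(\cZ^*)$ and $G_1\in H^j_\gamma(L^2(\Os)^3)$ acts on $\tz_s$. Then for $\gamma\ge\gamma_j$
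\begin{equation}\label{mechj}
\No(\partial^jx)\lesssim\gamma^{-1/2}\big(\norm{\partial^{j+1}G_0}_{\cZ^*}+\norm{\partial^jG_1}_{L^2}\big)+\sum_{i=1}^jK_i\No(\partial^{j-i}x).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
(1) In case (C), with $\delta_0$ small, $\cP$ is boundedly invertible at each time. Hence $\No(x)\lesssim\norm{G_0}\le\So_1/\gamma$, and \eqref{mech0} follows.

Next suppose that Lemma \ref{lem:high} applies to $x$ and that
\begin{equation}\label{G0}
\norm{G_0}_{\cZ^*}\lesssim\eps(1+\eps\gamma)^{-1}\So_1.
\end{equation}
By \eqref{weight}, $|\langle G_0,(D\xi,0)\rangle|\le\eps\norm{\partial G_0}\norm\xi_{H^1}$. Therefore
\[
|\langle\cP x,z\rangle|\lesssim\eps\So_1\En+\eps\big((1+\eps\gamma)^{-1}\So_1+\So_2\big)(\En+[\Theta z]),\qquad\norm{\cP x}\lesssim\eps(\So_1+\So_2).
\]
Since $\eps^2(1+\eps\gamma)^{-2}\le\eps/\gamma$, Young's inequality and \eqref{high} yield
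\[
\eps\gamma\En^2+[\Theta z]^2\lesssim\frac\eps\gamma(\So_1^2+\So_2^2)+\eps^2\So_2^2,
\]
which implies \eqref{mech0}. If $\eps\gamma\ge1$, then \eqref{G0} follows from \eqref{weight}. This settles case (A), and case (B) with $\eps\gamma\ge\Lambda$.

It remains to treat case (B) with $\eps\le\Lambda/\gamma$. Let $\Pi=\Pi_\Lambda$ and $\So=\So_1+\So_2+\No(x)$. By Lemma \ref{lem:low} and \eqref{commutator},
\[
\No(\Pi x)\lesssim\norm{\cP x}+\eps\norm x_\cZ\lesssim\gamma^{-1}\So.
\]
The other part solves $\cP(1-\Pi)x=\tilde G_0+\eps G_1+\eps G_2$ with
\[
\tilde G_0=(1-\Pi)G_0-\eps\Pi(G_1+G_2)-[\cP,\Pi]x .
\]
By \eqref{commutator} and the frequency localization, $\norm{\tilde G_0}+\norm{D\tilde G_0}\lesssim\eps\So$. So the previous paragraph applies to $(1-\Pi)x$ with $\So$ in place of $\So_1$. Adding the two parts gives
\[
\gamma^{1/2}\En(x)+\No(x)\lesssim\gamma^{-1/2}\So+\So_2,
\]
and $\gamma^{-1/2}\No(x)$ is absorbed for large $\gamma$.

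(2) Let $\cP^{(i)}$ be the operator whose coefficients are the $i$-th derivatives of those of $\cP$. Then
\[
\cP\partial^jx=\partial^jG_0+\eps\partial^jG_1-\sum_{i=1}^j\binom ji\cP^{(i)}\partial^{j-i}x.
\]
We sort the terms of the sum into the three types of part (1). Those coming from $\fa,\fd,\fq,\fr$ go into $G_0$, and those from $\fs$ go into $G_1$. The mass term is $\eps\fm^{(i)}(\partial^{j-i+1}z,\cdot)$, and it is split between $G_1$ and $G_2$.

For $i=1$ we use the splitting \eqref{mprime}. The contributions are then at most $C\No(\partial^jx)$ to $\So_1$ and $C\En(\partial^jx)$ to $\So_2$. Both are absorbed by the left-hand side of \eqref{mech0} when $\gamma\ge\gamma_j$. For $i\ge2$, both contributions are at most $CK_{i-1}\No(\partial^{j-i+1}x)$. This proves \eqref{mechj}.
\end{proof}

\subsection{The cell problem}
Linearize $(\sN^3,\sN^4,\sN^5)$ with respect to $(c_f,c_s,g)$ only. The unknown is $\theta=(\theta_f,\theta_s,\eta)$, and we call the right-hand side $h=(h_3,h_4,h_5)$. Put
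\begin{align*}
\No_c(\theta)&=\norm{\theta_f}_{H^1}+\norm{D\theta_f}_{H^{1*}}+\norm{\theta_s}_{H^1}+\norm{\partial\theta_s}_{H^{1*}}+\norm{\partial\eta}_{L^2}+\norm{\partial^2\eta}_{H^{1*}},\\
\So_c(h)&=\norm{h_3}_{H^{1*}}+\norm{h_4}_{H^{1*}}+\norm{h_5}_{L^2}+\norm{\partial h_5}_{H^{1*}}.
\end{align*}

\begin{proposition}\label{prop:cell}
In each of the cases \textup{(A)--(C)}, for $\gamma\ge\gamma_j$ and $\theta\in H_\gamma^\infty(H^1\times H^1\times L^2)$,
\begin{equation}\label{cellj}
\No_c(\partial^j\theta)\lesssim\So_c(\partial^jh)+\sum_{i=1}^jK_i\No_c(\partial^{j-i}\theta).
\end{equation}
\end{proposition}

\begin{proof}
Test the first equation with $\theta_f$. The transport term gives $-\frac12\int\Div(a^\top r)\theta_f^2$. In case (A) this is absorbed by taking $\gamma$ large. In the other cases $\Div(a^\top r)$ is small, and the term is absorbed by $\alpha\int J\theta_f^2$. Hence
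\[
\norm{\theta_f}_{H^1}\lesssim\norm{h_3}_{H^{1*}}+\norm{\theta_s}_{L^2(\Sigma)}.
\]
Testing the second equation with $\theta_s$ gives
\[
\norm{\theta_s}_{H^1}+\gamma^{1/2}\norm{\theta_s}_{L^2}\lesssim\norm{h_4}_{H^{1*}}+\norm{\theta_f}_{H^1}+\norm\eta_{L^2}.
\]
By the trace inequality, the left-hand side controls $\gamma^{1/4}\norm{\theta_s}_{L^2(\Sigma)}$. The third equation, $\partial\eta=\kappa(c_s\eta+g\theta_s)+h_5$, gives
\[
\gamma\norm\eta_{L^2}\le\norm{\partial\eta}_{L^2}\lesssim\norm{\theta_s}_{L^2}+\norm{h_5}_{L^2}.
\]
For large $\gamma$ these three inequalities close. The norms in $H^{1*}$ are then read off from the equations, which proves the case $j=0$. After $j$ differentiations, a term with $i\ge1$ derivatives on a coefficient contributes at most $CK_i\No_c(\partial^{j-i}\theta)$ to $\So_c$.
\end{proof}

\section{The coupled linear problem}\label{sec:linear}

We now treat $-\Delta\psi=f_0$ in $\Of$ as an additional equation. Let
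\[
\cV=H^1(\Omega)^3\times H_0^1(\Of)^3\times L^2(\Omega)\times H^1(\Of)\times H^1(\Os)\times L^2(\Os),
\]
and put $\cL V=(-\Delta\psi|_{\Of},\sN_\eps'(U)V)$. After a reordering of components, $\cL$ is a quadratic polynomial in $\partial$ whose coefficients are bounded operators $\cV\to\cV^*$.

\subsection{Reductions and regularity in time}

\begin{proposition}\label{prop:time}
In each of the cases \textup{(A)--(C)}, for $\gamma\ge\gamma_j$ and $V\in H_\gamma^\infty(\cV)$,
\begin{equation}\label{time}
\norm{\partial^jV}_\cV\lesssim\sum_{i=0}^jK_i\norm{\partial^{j-i+4}\cL V}_{\cV^*}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\cL V=f=(f_0,\dots,f_5)$.

\textbf{Reduction of $f_0$ and $f_2$.} Let $\psi_0\in H_0^1(\Of)^3$ solve $-\Delta\psi_0=f_0$, and define
\begin{equation}\label{lift}
\begin{gathered}
m=(D+|\Of|)^{-1}\int_{\Of}f_2,\qquad\psi_*=\psi_0+\Psi(Rf_2+m\xi_1),\\
y_*=a^{-\top}\cB\big(f_2-m-\Div(D(a^\top\psi_*)+a_r^\top\psi_*)\big).
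\end{gathered}
\end{equation}
The operator $(D+|\Of|)^{-1}$ is bounded on $L^2_\gamma$ uniformly in $\eps$ and $\gamma$, and it commutes with $\partial$. By the choice of $m$, the argument of $\cB$ has mean zero. The pair $(\psi_*,y_*)$ solves \eqref{constraint} with $\eta=0$. Subtracting it, we reduce to $f_0=0$ and $f_2=0$. The other right-hand sides then contain at most two time derivatives of the original $f$.

\textbf{Reduction of the growth term.} Let $\psi_\eta=a^{-\top}R(3g^2\eta)$ in $\Os$ and $\psi_\eta=0$ in $\Of$. Then $(\psi-\psi_\eta,y)$ solves the homogeneous constraint, so it is given by \eqref{param} for some $x$. In the equation for $x$, the inertial term $\varrho D^2\psi_\eta$ has the form $\eps G_1$, and the other terms containing $\eta$ form a functional $G_0$. By Lemma \ref{lem:R},
\[
\norm{\partial G_0}_{\cZ^*}+\norm{G_1}_{L^2}\lesssim\norm{\partial\eta}_{L^2}+\norm{\partial^2\eta}_{H^{1*}}\le\No_c(\theta).
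\]
Conversely, $\psi$ and $y$ enter the linearizations of $\sN^3$ and $\sN^4$ through terms whose norm in $H^{1*}$ is at most
\[
C(\norm\psi_{H^1}+\norm y_{H^1})\lesssim\No(x)+\gamma^{-1}\No_c(\theta).
\]
This includes the variation of $|a\bn|$. It contains only tangential derivatives of $\psi$, and hence lies in $H^{-1/2}(\Sigma)$.

\textbf{Coupling.} Put $\mathsf X_j=\No(\partial^jx)+\No_c(\partial^j\theta)$ and
\[
\mathsf R_j=\sum_{i=1}^jK_i\mathsf X_{j-i}+\sum_{i=0}^jK_i\norm{\partial^{j-i+3}f}_{\cV^*}.
\]
By Leibniz' rule, \eqref{mechj} and \eqref{cellj} give
\begin{equation}\label{loop}
\begin{aligned}
\No(\partial^jx)&\lesssim\gamma^{-1/2}\No_c(\partial^j\theta)+\mathsf R_j,\\
\No_c(\partial^j\theta)&\lesssim\No(\partial^jx)+\gamma^{-1}\No_c(\partial^j\theta)+\mathsf R_j .
\end{aligned}
\end{equation}
Thus $\mathsf X_j\lesssim\mathsf R_j$ for large $\gamma$. By induction and $K_iK_l\lesssim K_{i+l}$,
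\[
\mathsf X_j\lesssim\sum_{i=0}^jK_i\norm{\partial^{j-i+3}f}_{\cV^*}.
\]
This bounds all components of $\partial^jV$ except the pressure. To obtain $q$, test the momentum equation with \eqref{rightinverse}. The resulting formula contains $Du$, so $\partial^jq$ is estimated by means of $\mathsf X_0,\dots,\mathsf X_{j+1}$. After enlarging $d$ and $\gamma_j$, we get \eqref{time}.
\end{proof}

\subsection{Existence}

\begin{proposition}\label{prop:exist}
In each of the cases \textup{(A)--(C)}, let $f\in C_c^\infty(\R;\cV^*)$ vanish for $\tau\le\tau_0$. Then $\cL V=f$ has a solution that vanishes for $\tau\le\tau_0$ and belongs to $H^\infty_\gamma(\cV)$ for all $\gamma\ge\gamma_0$.
\end{proposition}

\begin{proof}
We first allow $\gamma$ to be large depending on $j$, $U$ and $\eps$. If $\eps>0$, we may then use the estimates of case (A). All functions below vanish for $\tau\le\tau_0$.

Consider the mechanical problem with data that are smooth and compactly supported in time. If $\eps=0$, it is solved at each time. If $\eps>0$, restrict $x$ and $\tz$ to a product of finite-dimensional subspaces of $\cZ_s$ and $\cZ_f$. As $\fm$ is positive definite, this is a linear system of ordinary differential equations for $(\xi,z)$. Its solution is smooth and grows at most exponentially. In case (A) we only tested with $z$ and its time derivatives, so Proposition \ref{prop:mech} holds for the restricted operator with the same constants. By Lemma \ref{lem:PW}, the Galerkin solution lies in $H_\gamma^\infty$ for $\gamma$ above the threshold of case (A). Hence it satisfies \eqref{mechj}, and a weak limit solves the mechanical problem and satisfies the same bounds.

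The cell problem is a coercive linear parabolic system coupled to an ordinary differential equation, and the standard variational theory \cite{LM} applies. If $\eps=0$, one first finds $\theta_f$ at each time by the Lax--Milgram lemma. By density, both solution operators extend to the data for which the right-hand sides of \eqref{mechj} and \eqref{cellj} are finite.

Now perform the reductions in the proof of Proposition \ref{prop:time}. They preserve vanishing for $\tau\le\tau_0$. Solve alternately for $x$ and $\theta$. By \eqref{weight}, the sums of lower-order terms in \eqref{mechj}, \eqref{cellj} and \eqref{loop} gain a factor $\gamma^{-1}$. So the iteration is a contraction in the norm $\No_c(\partial^j\theta)$ when $\gamma$ is large. We obtain a solution for each $j$. For large $j$ these solutions coincide, by \eqref{time} extended by density. Thus there is a solution $V\in C^\infty(\R;\cV)$ that lies in $L^2_\gamma(\cV)$ for some $\gamma$.

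Finally, $\cL$ has constant coefficients for large $\tau$, and \eqref{time} with $j=0$ holds for all $\gamma\ge\gamma_0$, where $\gamma_0$ is the threshold of the case under consideration. Lemma \ref{lem:PW} gives $V\in H_\gamma^\infty(\cV)$ for all these $\gamma$.
\end{proof}

\subsection{Regularity in space}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:linear}}]
Extend $f\in\bbF$ by zero to $\tau<\tau_0$, and by a fixed Seeley operator and a cutoff to $\tau>T$. Let $V$ be the solution from Proposition \ref{prop:exist} with $f_0=0$. To estimate $|V|_n$, we fix $\gamma$ large depending on $n$ and $M$, and from now on constants may depend on this $\gamma$. Put
\[
B_n=\sum_{i=0}^nK_i|f|_{n-i+d},\qquad\text{so that}\quad K_iB_n\lesssim B_{n+i}.
\]

\textbf{Tangential derivatives.} Choose finitely many generators of the module of vector fields in $C^\infty(\overline\Omega)$ that are tangent to $\Sigma$ and $S$. Let $Z^l$ denote any product of $l$ of them. We claim that
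\begin{equation}\label{tangential}
\norm{\partial^jZ^lV}_\cV\lesssim B_{j+6l}.
\end{equation}
For $l=0$ this is \eqref{time}.

The flow of a generator preserves $\Of$ and $\Os$, so it acts on $\cV$ by composition. Compose both $V$ and the test functions with the flow, change variables, and differentiate with respect to the flow parameter. Doing this $l$ times gives
\[
\cL Z^lV=f^{(l)}+\sum_{i=1}^l\cL^{(i)}Z^{l-i}V,
\]
where each summand stands for finitely many terms. Here $f^{(l)}$ contains at most $l$ space derivatives of $f$. The operator $\cL^{(i)}$ is of second order in $\partial$ and maps $\cV$ to $\cV^*$, like $\cL$. Its coefficients contain at most $i$ space derivatives of those of $\cL$. By induction,
\[
\norm{\partial^{j+4}\cL^{(i)}Z^{l-i}V}_{\cV^*}\lesssim\sum_{j'=0}^{j+4}K_{j'+6(i-1)}B_{j+6-j'+6(l-i)}\lesssim B_{j+6l}.
\]
Now \eqref{time} gives \eqref{tangential}. To justify the last differentiation, one applies \eqref{time} to difference quotients along the flow. These lie in $H^\infty_\gamma(\cV)$ by the induction hypothesis and the argument of Lemma \ref{lem:PW}, and they obey the same bounds.

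\textbf{Normal derivatives.} Away from $\Sigma\cup S$, \eqref{tangential} controls all derivatives. In a one-sided collar of $\Sigma$ or $S$, let $\partial_{\bn}$ be the normal derivative. Put $Y=(\psi,u,\theta_f)$ on the fluid side and $Y=(\psi,\theta_s)$ on the solid side. We show by induction on $i$ that
\begin{equation}\label{normal}
\norm{\partial^jZ^l\partial_{\bn}^iY}_{H^1}+\norm{\partial^jZ^l\partial_{\bn}^i(q,\eta)}_{L^2}\lesssim B_{1+j+6(l+i)}.
\end{equation}
The case $i=0$ follows from \eqref{tangential}. For the induction step, we use the interior equations in the following order.
\begin{enumerate}
\item The equation $\Delta\psi=0$ determines $\partial_{\bn}^2\psi$ in $\Of$.
\item The ordinary differential equation for $\eta$ bounds $\partial_{\bn}^i\eta$ in $L^2$ by the norm of $\partial_{\bn}^{i-1}\theta_s$ in $H^1$, the data and lower-order terms.
\item The momentum equation and the normal derivative of the constraint determine $(\partial_{\bn}^2\psi,\partial_{\bn}q)$ in $\Os$ and $(\partial_{\bn}^2u,\partial_{\bn}q)$ in $\Of$. In $\Of$ we write the local part of the constraint as $a:\nabla u+\cof'(F)[\nabla v]:\nabla\psi$.
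\item The diffusion equations determine $\partial_{\bn}^2\theta_f$ and $\partial_{\bn}^2\theta_s$.
\end{enumerate}
In (3) one inverts a matrix of the form
\[
\begin{pmatrix}A&-a\bn\\(a\bn)^\top&0\end{pmatrix},
\]
where $A$ is uniformly positive on the plane orthogonal to $a\bn$. In the fluid this positivity is clear. In the solid it is the Legendre--Hadamard condition, which follows from \eqref{garding} by inserting rapidly oscillating fields with compact support. So the inverse matrix has the same bounds as the other coefficients.

Apply $\partial^jZ^l\partial_{\bn}^{i-1}$ to the identities in (1), (3) and (4). Each term on the right is a datum, a quantity treated earlier in the list, or a quantity of a lower level $i$ with at most one more tangential derivative or two more time derivatives. This proves \eqref{normal}, and also the existence of these derivatives.

Restricting to $[\tau_0,T]$, we find $V\in\bbE$ and $|V|_n\lesssim B_{n+7}$. Interpolation gives \eqref{tame} after enlarging $d$.

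\textbf{Uniqueness.} Let $V\in\bbE$ satisfy $\sN'_\eps(U)V=0$ on $[\tau_0,\tau_1]$, and extend $V$ in time as we extended $f$. Then \eqref{time} gives $\norm V_{L^2_\gamma(\cV)}\le Ce^{-\gamma\tau_1}$ with $C$ independent of $\gamma$. Letting $\gamma\to\infty$ shows that $V=0$ on $[\tau_0,\tau_1]$. The case $\tau_1=T$ gives injectivity.
\end{proof}

\section{Nonlinear well-posedness}\label{sec:nonlinear}

We begin with three observations. First, let $\bar U$ be admissible on a neighborhood of $[\tau_0,T]$. Choose a smooth map $\vartheta$ from $\R$ into this neighborhood that is the identity on $[\tau_0,T]$ and constant near $\pm\infty$. Compose $\bar U,b,\zeta$ with $\vartheta$, and extend $V\in\bbE$ in time as above. Then $\bar U+V$ meets the standing assumptions of Section \ref{sec:linearization} with a fixed $M$, provided that $|V|_d$ is small. Second, the inverses given by Theorem \ref{thm:linear} depend continuously on $U$ and $\eps$, by \eqref{tame} and the resolvent identity. Third, if $f$ is flat at $\tau_0$, then
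\begin{equation}\label{flat}
\chi_0((\tau-\tau_0)/\delta)f\to0\quad\text{in }C^\infty\text{ as }\delta\to0.
\end{equation}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:local}}]
Let $\bar U$ be admissible near a time $\tau_0$, after a smooth extension in time if necessary, and let $T-\tau_0$ be small. By Theorem \ref{thm:NM} and case (A) of Theorem \ref{thm:linear}, the map
\[
P(V)=\sN_\eps(\bar U+V)-\sN_\eps(\bar U)
\]
is a diffeomorphism from a neighborhood of $0$ in $\bbE$ onto a convex neighborhood of $0$ in $\bbF$. Since
\[
P^{-1}(f)=\int_0^1P'(P^{-1}(sf))^{-1}f\,ds,
\]
the function $P^{-1}(f)$ vanishes on $[\tau_0,\tau_1]$ whenever $f$ does.

\textbf{Existence.} Take $\tau_0=0$ and $\bar U$ from the compatibility condition. By \eqref{flat}, the function $f=-\chi_0(\tau/\delta)\sN_\eps(\bar U)$ lies in the range of $P$ for small $\delta$. Then $\bar U+P^{-1}(f)$ is a solution on $[0,\delta]$.

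\textbf{Uniqueness.} Let $U$ and $\tilde U$ be solutions that describe the same motion up to a time $\tau_0\ge0$. For $\tau$ near $\tau_0$, the displacement $w+\cH((\tilde w-w)|_{\Os})$ is admissible and parametrizes the lumen of $\tilde U$. Using this parametrization, we may assume that $\tilde w-w$ is harmonic in $\Of$.

We claim that $V=\tilde U-U$ is flat at $\tau_0$. Suppose that at $\tau_0$ the time derivatives of $(w,v,c_f,c_s,g)$ agree up to order $j$, and those of $p$ up to order $j-1$. This holds for $j=0$. By $Dw=v$ in $\Os$ and the equations $\sN^3=\sN^4=\sN^5=0$, the derivatives of $w,c_f,c_s$ agree up to order $j+1$ and those of $g$ up to order $j+2$. Put $u=\eps\partial^{j+1}(\tilde v-v)$ and $q=\partial^j(\tilde p-p)$ at $\tau_0$. Differentiating the constraints and the momentum equation gives
\[
a:\nabla u=0,\qquad\int_\Omega\varrho u\cdot\vp=\int_\Omega q\,a:\nabla\vp\quad\text{for all }\vp\in H^1(\Omega)^3.
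\]
The choice $\vp=u$ gives $u=0$, and then $q=0$ by \eqref{rightinverse}. The claim follows by induction.

Thus $V\in\bbE$. Take $\bar U=U$ and $V_\delta=\chi_0((\tau-\tau_0)/\delta)V$. By \eqref{flat}, $V_\delta$ lies in the domain of $P$ for small $\delta$. Since $P(V_\delta)=0$ on $[\tau_0,\tau_0+\delta]$, we get $V=0$ there. Hence the two motions agree on their whole common interval.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Let $\Lambda_*$ be the number that Theorem \ref{thm:linear} assigns to $\{(U^0(\tau),b(\tau)):\tau\in I\}$. The half-disc $\{\operatorname{Re}\lambda\ge0,\ |\lambda|\le\Lambda_*\}$ is compact, so $\Lambda_*$-stability persists on a compact interval $I'\subset I$ containing $[0,T]$ in its interior. Let $\cK$ be the set of states with $\tau\in I'$. Choose $\tau_0<0$ in the interior of $I'$, and choose $\vartheta$ with values in $I'$. Let $\chi_1(\tau)$ be smooth, equal to $1$ near $\tau_0$ and equal to $0$ for $\tau\ge0$.

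For $s\in\R$ and $V\in\bbE$ define, with $\eps=s^2$,
\[
\mathscr G(s,V)=\frac1\eps\Big(\sN_\eps(U^0+\eps V)-\chi_1\sN_\eps(U^0)\Big).
\]
The expression in brackets is flat at $\tau_0$. It is a smooth tame function of $(\eps,V)$, and it vanishes at $\eps=0$ because $\sN_0(U^0)=0$. Writing it as the integral of its derivative in $\eps$, we see that $\mathscr G$ extends to a smooth tame map into $\bbF$ across $s=0$. Moreover,
\begin{gather*}
\partial_V\mathscr G(s,V)=\sN_\eps'(U^0+\eps V),\\
\mathscr G(0,V)=\sN_0'(U^0)V+(1-\chi_1)\,\partial_\eps\sN_\eps(U^0)|_{\eps=0}.
\end{gather*}
By case (C) of Theorem \ref{thm:linear}, there is $U^1\in\bbE$ with $\mathscr G(0,U^1)=0$.

Let $|V-U^1|_d<1$ and let $|s|$ be small. Then the extension of $U^0+\eps V$ falls under case (B) if $s\ne0$ and under case (C) if $s=0$, with one value of $M$. So $\partial_V\mathscr G$ has a continuous tame inverse on this set, uniformly in $s$. Theorem \ref{thm:NM} therefore applies to $(s,V)\mapsto(s,\mathscr G(s,V))$ near $(0,U^1)$. It gives a smooth curve $s\mapsto V(s)\in\bbE$ with
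\[
\mathscr G(s,V(s))=0,\qquad V(0)=U^1.
\]
Since $\mathscr G$ is even in $s$, local uniqueness shows that $V$ is even.

Put $U^\eps=U^0+\eps V(\sqrt\eps)$. This configuration is admissible for small $\eps$, and $\sN_\eps(U^\eps)=\chi_1\sN_\eps(U^0)$ vanishes on $[0,T]$. Taylor's formula for the even function $V$ gives \eqref{expansion}.

Finally, suppose that $U^0$ and $b$ are constant and $\zeta=0$ for $\tau\le0$. Then $\sN_\eps(U^0)=\sN_0(U^0)=0$ for $\tau\le0$. Hence $U^0$ and $U^\eps$ both solve the system on $[\tau_0,0]$, with the same data at $\tau_0$. By Theorem \ref{thm:local} they describe the same motion there. Their parametrizations also agree, because $w^\eps-w^0$ is harmonic in $\Of$. Thus $U^\eps=U^0$ on $[\tau_0,0]$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor}}]
Replace $b$ by $b(0)+\chi_0(\tau/\delta)(b-b(0))$. This leaves the problem unchanged for $\tau\le\delta$. By \eqref{flat}, for small $\delta$ the configurations near $\bar U=U^h$ fall under case (C), with $\cK=\{(U^h,b(0))\}$. The residual $\sN_0(U^h)$ vanishes for $\tau\le0$, so it is flat at $0$. The existence argument for Theorem \ref{thm:local}, with (C) in place of (A), gives an admissible quasi-static solution $U^0$ on some interval $[-1,T_1]$ with $T_1>0$, equal to $U^h$ for $\tau\le0$.

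Let $\Lambda_*$ be the number from Theorem \ref{thm:main} for this interval. The state at $\tau=0$ is $\Lambda_*$-stable, and by continuity so are the states on some interval $[0,T]$ with $0<T<T_1$. Hence Theorem \ref{thm:main} applies. The last assertion follows from Proposition \ref{prop:rest}.
\end{proof}

\appendix

\section{Stability of the rest state}

\begin{proposition}\label{prop:rest}
Let $W(F)=\frac\mu2|F|^2$, $\rho_f=\rho_s=\rho$, $k>0$ and $b=0$. Then the state with $w=r=0$, $g=1$, $p=\mu$ in $\Os$ and $p=0$ in $\Of$ is stable.
\end{proposition}

\begin{proof}
This is a steady state by Remark \ref{rem:neo}. Here $\fq=\fr=0$, and on divergence-free fields
\[
\fa(\psi,\vp)=2\mu\int_{\Os}\sym\nabla\psi:\sym\nabla\vp+k\int_S\psi\cdot\vp .
\]
This form is coercive by Korn's inequality. The operator $\cP_0(0)$ is triangular with coercive diagonal blocks $\fa$ and $\fd$, so it is bijective.

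Let $\lambda\ne0$ and $\operatorname{Re}\lambda\ge0$. In terms of $u=\Theta(\lambda\xi,\omega)$, the operator $\cP_0(\lambda)$ is given by the form
\[
\lambda\rho\int_\Omega u\cdot\bar\vp+\lambda^{-1}\fa(u,\bar\vp)+2\nu\int_{\Of}\sym\nabla u:\sym\nabla\bar\vp
\]
on the divergence-free fields in $H^1(\Omega)^3$. The arguments of $1$ and $\lambda^{-1}$ differ by at most $\pi/2$. So a complex multiple of the form is coercive up to a compact term, and $\cP_0(\lambda)$ is Fredholm of index zero.

Let $u$ be in the kernel. Taking $\vp=u$ and real parts gives $\sym\nabla u=0$ in $\Of$. We may therefore extend the integral in $\fa$ from $\Os$ to $\Omega$, and we find a pressure $q$ with
\[
\lambda^2\rho u-\mu\Delta u+\nabla q=0,\qquad\Div u=0\qquad\text{in }\Omega.
\]
Hence $u$ is real analytic, and $\sym\nabla u=0$ in all of $\Omega$. The equation now shows that $u$ is curl-free, so $u$ is constant. The natural boundary condition is $ku=q\bn$ on $S$. Thus the constant vector $u$ is normal to $S$ at every point, and $u=0$.
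\end{proof}

\section{Auxiliary lemmas}

Both statements are standard. We include their short proofs.

\begin{lemma}\label{lem:R}
There is a bounded operator $R:L^2(\Os)\to H^1(\Os)^3$ such that $\Div Rh=h$, $Rh=0$ on $\Sigma$, and $\norm{Rh}_{L^2}\le C\norm h_{H^{1*}(\Os)}$.
\end{lemma}

\begin{proof}
Fix a smooth field that vanishes near $\Sigma$ and has flux $1$ through $S$. Subtracting a multiple of its divergence, we may assume that $\int h=0$. Let $Rh\in H^1_0(\Os)^3$ be the velocity of the Stokes problem with zero force and divergence $h$. For $f\in L^2(\Os)^3$, let $\pi_f$ be the mean-free pressure of the Dirichlet--Stokes problem with force $f$ and zero divergence. Testing each problem with the velocity of the other gives $\int Rh\cdot f=-\int h\pi_f$. Since $\norm{\pi_f}_{H^1}\le C\norm f_{L^2}$, see \cite{Galdi}, the claim follows.
\end{proof}

\begin{lemma}\label{lem:PW}
Let $A$ be a polynomial whose coefficients are bounded operators between Hilbert spaces. Assume that for some $j$ and $C$
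\[
\norm V_{L^2_\gamma}\le C\norm{\partial^jA(\partial)V}_{L^2_\gamma}
\]
for all $\gamma\ge\gamma_0$ and all $V\in C_c^\infty((T_1,\infty))$. Let $V$ be smooth on $\R$, vanish near $-\infty$, solve $A(\partial)V=0$ for large $\tau$, and lie in $L^2_\gamma$ for some $\gamma$. Then $V\in H^\infty_\gamma$ for all $\gamma\ge\gamma_0$.
\end{lemma}

\begin{proof}
By translation, the assumed estimate holds for all $V\in C_c^\infty(\R)$. Plancherel's theorem then gives $\norm{V_0}\le C|\lambda|^j\norm{A(\lambda)V_0}$ for every vector $V_0$ and $\operatorname{Re}\lambda\ge\gamma_0$.

The function $f=A(\partial)V$ lies in $C_c^\infty$. Its Laplace transform $\hat f$ is entire and decays rapidly in vertical strips, and $A(\lambda)\hat V(\lambda)=\hat f(\lambda)$ for large $\operatorname{Re}\lambda$. Near each point of the half-plane $\operatorname{Re}\lambda\ge\gamma_0$, the operator $A(\lambda)$ has a holomorphic left inverse. By analytic continuation, $\hat f(\lambda)$ stays in the range of $A(\lambda)$ throughout the half-plane. Hence $\hat V$ extends holomorphically to it, with $\norm{\hat V(\lambda)}\le C|\lambda|^j\norm{\hat f(\lambda)}$. Shifting the contour in the inversion formula proves the lemma.
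\end{proof}

\end{document}
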